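\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{keylemma}{Key Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of minimality of the horocycle flow]{A short proof of the
minimality of the horocycle flow on laminations without simply connected leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alcalde Cuesta, Dal'Bo, Mart\'{\i}nez and Verjovsky showed that the horocycle flow
of a minimal compact lamination by non-simply connected hyperbolic surfaces is
minimal. We give a short proof, which uses only Baire's theorem and products of
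$2\times 2$ matrices.
\end{abstract}

\maketitle

\section{Introduction} \label{Sintro}

By a theorem of G.A. Hedlund \cite{Hedlund}, every horocycle of a closed hyperbolic
surface is dense in the unit tangent bundle. In terms of groups, the unipotent
subgroup $U$ of $G=PSL(2,\R)$ acts minimally on $\Gamma\backslash G$, where $\Gamma$
is the fundamental group of the surface.

\medskip

The group $G$ also acts on the unit tangent bundle $T^1\cF$ of a compact lamination
$(M,\cF)$ by hyperbolic surfaces. Here Hedlund's theorem can fail although all leaves
are dense: even the affine group $B$, which contains $U$, may have a proper closed
invariant set (see \cite{AD} and \cite{MMV}). M. Mart\'{\i}nez and A. Verjovsky asked
whether this is the only obstruction. With F. Alcalde Cuesta and F. Dal'Bo, they found
a condition on the topology of the leaves under which there is no obstruction at all.

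\begin{theorem}[{\cite[Theorem 1]{ADMV}}] \label{main}
Suppose that a compact lamination $(M,\cF)$ by hyperbolic surfaces is minimal and that
none of its leaves is simply connected. Then every orbit of the horocycle flow is
dense in $T^1\cF$.
\end{theorem}

The original proof starts with a study of the leaves. The genericity of leaves without
holonomy \cite{EMT,Hector}, Reeb stability and the persistence of closed geodesics
produce a cover of $M$ by cylinders. Intersection numbers then show that each divergent
geodesic ray crosses infinitely many closed geodesics of bounded length. Next, estimates
on Busemann functions show that a $U$-minimal set is preserved by some non-zero time of
the geodesic flow. The conclusion is drawn from the dynamics of $B$ and $U$ on surfaces
of the first kind.

S. Matsumoto \cite{Matsumoto} gave another approach for smooth foliations of closed
manifolds. It allows some holonomy, but takes the minimality of $B$ as a hypothesis.
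He analyses the first return map near a closed geodesic, and then excludes the
possibility that a $U$-minimal set is a global section of the geodesic flow.
Homogeneous Lie foliations and Riemannian foliations, whose leaves may be planes, are
treated in \cite{AD} and \cite{ADMV2}.

\medskip

The purpose of this note is to prove Theorem~\ref{main} with none of these tools.
We use the lamination only through the action of $G$, whose stabilizers are the
fundamental groups of the leaves. Thus we actually prove the following statement.

\begin{theorem} \label{action}
Let $G$ act continuously and minimally on a compact metrizable space $X$. If the
stabilizer of every point is discrete and non-trivial, then $U$ acts minimally on $X$.
\end{theorem}

The proof has two parts. In Section~\ref{Sflow} we assume that every point of a
$B$-minimal set is fixed by an element of one compact set $K$ disjoint from $B$.
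Following a geodesic into the future, we see that a $U$-minimal subset is
$B$-invariant. Following it into the past, we see that this subset is $G$-invariant.
In Section~\ref{Skey} we obtain $K$ from Baire's theorem. We neither use nor reprove
the description of the leaves in \cite[Theorem 2]{ADMV}, and we do not discuss the
extension to variable curvature mentioned in that paper.

\medskip

Several ideas are borrowed. Step 1 of Proposition~\ref{invariance} is the double coset
argument that goes back to G.A. Margulis. It appears in \'E. Ghys' proof of Hedlund's
theorem \cite{Ghys} and, in the form closest to ours, in the proof of
\cite[Theorem 1]{AD}. There the required matrices come from the recurrence of
horocycles in a homogeneous space. Here they come from loops of bounded length along a
geodesic ray, an idea taken from \cite{ADMV}; A. Bellis \cite{Bellis} had already used
a bound on the injectivity radius in place of crossings with closed geodesics. Our use
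of Baire's theorem is of the same kind as in \cite{EMT,Hector}. A subgroup whose
conjugates all meet a compact subset of $G-\{1\}$ is called \emph{confined} (see for
instance \cite{CGYZ}), and Step 2 of Proposition~\ref{invariance} is a matrix form of
the familiar fact that a confined Fuchsian group has full limit set. What seems to be
new is the combination, and especially the application of Baire's theorem inside a
$B$-minimal set, which keeps $K$ away from $B$.

\section{Preliminaries and notation} \label{Spre}

\subsection*{The group $PSL(2,\R)$}
Elements of $G$ are written as matrices of determinant one, up to sign. Put
\[
g_t=\mat{e^{t/2}}{0}{0}{e^{-t/2}},\qquad h_s=\mat{1}{s}{0}{1},\qquad
w=\mat{0}{-1}{1}{0}.
\]
The group $D=\{g_t\}_{t\in\R}$ normalizes $U=\{h_s\}_{s\in\R}$, and $B=DU$ consists
of the elements whose lower left entry vanishes. Any other element has the Bruhat
decomposition
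\begin{equation} \label{bruhat}
\mat{a}{b}{c}{d}=h_{a/c}\,\mat{0}{-1/c}{c}{0}\,h_{d/c}\ \in\ h_{a/c}\,wB
\qquad (c\neq 0),
\end{equation}
as one checks by multiplying out. Hence $B$ and $w$ generate $G$, and two matrices with
the same non-zero lower left entry lie in the same double coset of $U$.

\subsection*{Actions and stabilizers}
Let $G$ act continuously on the right on a compact metrizable space $X$. For a subgroup
$H$ of $G$, an \emph{$H$-minimal set} is a non-empty closed $H$-invariant set which
contains no smaller one. By compactness, every non-empty closed $H$-invariant set
contains an $H$-minimal set. Two $H$-minimal sets are equal or disjoint. We write
$\Gamma_x$ for the stabilizer of $x$. It is closed, and
$\Gamma_{xf}=f^{-1}\Gamma_x f$ for $f\in G$.

\begin{definition}
A compact set $K\subset G-\{1\}$ \emph{confines} a subset $Z$ of $X$ if every point of
$Z$ is fixed by some element of $K$.
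\end{definition}

Suppose that $K$ confines a $D$-invariant set $Z$, and let $z\in Z$. For each $t\in\R$,
choose $k_t\in K$ fixing $zg_t$. Then
\begin{equation} \label{loops}
k_t=\mat{a_t}{b_t}{c_t}{d_t}\quad\text{gives}\quad
\gamma_t:=g_t\,k_t\,g_{-t}=\mat{a_t}{e^{t}b_t}{e^{-t}c_t}{d_t}\in\Gamma_z-\{1\}.
\end{equation}
The numbers $a_t,b_t,c_t,d_t$ are bounded, since $K$ is compact. If $K$ is disjoint
from $B$, then $|c_t|$ is also bounded away from $0$.

\subsection*{Laminations by hyperbolic surfaces}
We keep the setting of \cite[Section 2]{ADMV}. The space $M$ is compact and metrizable,
and the leaves carry orientations and complete metrics of curvature $-1$ which vary
continuously. The circle bundle $T^1\cF\to M$ has a continuous right action of $G$, in
which $D$ and $U$ give the geodesic and horocycle flows. The orbit of a vector $x$
tangent to a leaf $L$ is $T^1L$, and $L$ is isometric to $\Gamma_x\backslash\H$, where
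$\H$ is the upper half-plane. In particular $\Gamma_x$ is discrete and isomorphic to
$\pi_1(L)$. The lamination is \emph{minimal} when every leaf is dense.

\section{The horocycle flow on a confined set} \label{Sflow}

\begin{proposition} \label{invariance}
Let $Z\subset X$ be a $B$-invariant set confined by a compact subset of $G-B$. Then
every $U$-minimal set $Y\subset Z$ is $G$-invariant.
\end{proposition}

\begin{proof}
Take any $y\in Y$, and let $\gamma_t\in\Gamma_y$ be given by \eqref{loops}. We let $t$
tend first to $+\infty$ and then to $-\infty$.

\medskip

\noindent {\em Step 1. The set $Y$ is $B$-invariant.} Fix $\tau\in\R$. The matrix
\[
m_t=\mat{e^{\tau/2}}{0}{e^{-t}c_t}{e^{-\tau/2}}
\]
has the same non-zero lower left entry as $\gamma_t$, so $m_t=u_t\gamma_tu'_t$ with
$u_t,u'_t\in U$. Both $y_t=yu_t^{-1}$ and $y_tm_t=yu'_t$ belong to $Y$. As
$t\to+\infty$ we have $m_t\to g_\tau$, and along a subsequence $y_t$ converges to a
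point $y'\in Y$. Therefore $y'g_\tau\in Yg_\tau\cap Y$. Since $g_\tau$ normalizes $U$,
the set $Yg_\tau$ is also $U$-minimal, and so $Yg_\tau=Y$.

\medskip

\noindent {\em Step 2. The set $Y$ is $w$-invariant.} By \eqref{bruhat} we have
$\gamma_tB=h_{s_t}wB$, where $s_t=e^ta_t/c_t$. Step 1 then gives
\[
y\,h_{s_t}w\ \in\ y\gamma_tB=yB\subset Y .
\]
As $t\to-\infty$ we have $s_t\to0$, so $yw\in Y$. This holds for every $y\in Y$. Since
$B$ and the involution $w$ generate $G$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{action}]
Choose a $B$-minimal set $Z\subset X$ and a $U$-minimal set $Y\subset Z$. By the Key
Lemma of the next section, Proposition~\ref{invariance} applies to $Z$. Thus $Y$ is
$G$-invariant, and hence $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=T^1\cF$. Each $G$-orbit is the preimage of a dense leaf under the open map
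$X\to M$, so it is dense. The stabilizers are discrete, and they are non-trivial because
no leaf is simply connected. Now apply Theorem~\ref{action}.
\end{proof}

\begin{remark}
The point $y'$ in Step 1 need not lie over the same leaf as $y$. Taking this limit in
the compact space $X$ is what spares us any study of horocycle closures on an
individual leaf.
\end{remark}

\section{Stabilizers on a minimal set of the affine group} \label{Skey}

\begin{keylemma}
Let $Z\subset X$ be a $B$-minimal set whose points all have discrete non-trivial
stabilizers. Then $Z$ is confined by a compact subset of $G-B$.
\end{keylemma}

\begin{proof}
The set $G-\{1\}$ is the union of the two pieces $G-B$ and $B-\{1\}$. Each piece is
$\sigma$-compact and invariant under conjugation by $B$.

\medskip

\noindent {\em Step 1. A compact subset $K$ of one of the pieces confines $Z$.}
Write $G-\{1\}=\bigcup_{n\geq1}C_n$, where each $C_n$ is compact and lies in a single
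piece. The sets
\[
Z_n=\{\,z\in Z \,:\, zk=z \text{ for some } k\in C_n\,\}
\]
are closed because the $C_n$ are compact, and they cover $Z$ because the stabilizers
are non-trivial. By Baire's theorem, some $Z_n$ contains a non-empty relatively open
subset $V$ of $Z$. Minimality gives $VB=Z$, so by compactness
$Z=Vf_1\cup\dots\cup Vf_r$ with $f_i\in B$. The compact set
\[
K=f_1^{-1}C_nf_1\cup\dots\cup f_r^{-1}C_nf_r
\]
confines $Z$, and it lies in the same piece as $C_n$.

\medskip

\noindent {\em Step 2. This piece is $G-B$.} Suppose instead that $K\subset B-\{1\}$,
and let $z\in Z$. In \eqref{loops} we now have $c_t=0$. Along some sequence
$t_j\to-\infty$, the elements $\gamma_{t_j}\in\Gamma_z-\{1\}$ therefore converge to an
element of $D$. Since $\Gamma_z$ is closed and discrete, they are eventually equal to
their limit. So every point of $Z$ is fixed by a non-trivial element of $D$.

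Apply this to the points $zh_s\in Z$. For each $s\in\R$, the group $\Gamma_z$ contains
an element $h_sg_\tau h_{-s}$ with $\tau\neq0$, whose fixed points in $\partial\H$ are
exactly $s$ and $\infty$. Different values of $s$ give different elements. This is
impossible, as a discrete subgroup of $G$ is countable.
\end{proof}

\begin{remark}
Theorem~\ref{main} is often quoted with the hypothesis that one leaf $L$ has an
essential loop without holonomy. This version follows at once. Let $x\in T^1L$ lie over
the base point of the loop, and let $\gamma\in\Gamma_x-\{1\}$ represent its class. As
the holonomy is trivial, for $x'$ near $x$ the points $x'$ and $x'\gamma$ are close to
each other in a single plaque. Thus $x'\gamma=x'f$ with $f$ near $1$, and
$\gamma f^{-1}\in\Gamma_{x'}-\{1\}$. Every $G$-orbit contains such a point $x'$, so no
leaf is simply connected.
\end{remark}

\begin{thebibliography}{99}

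\bibitem{AD}
F. Alcalde Cuesta and F. Dal'Bo,
\emph{Remarks on the dynamics of the horocycle flow for homogeneous foliations by
hyperbolic surfaces}, Expo. Math. \textbf{33} (2015); arXiv:1410.7181.

\bibitem{ADMV}
F. Alcalde Cuesta, F. Dal'Bo, M. Mart\'{\i}nez and A. Verjovsky,
\emph{Minimality of the horocycle flow on laminations by hyperbolic surfaces with
non-trivial topology}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 4619--4635;
arXiv:1412.3259.

\bibitem{ADMV2}
F. Alcalde Cuesta, F. Dal'Bo, M. Mart\'{\i}nez and A. Verjovsky,
\emph{Unique ergodicity of the horocycle flow on Riemannian foliations},
Ergodic Theory Dynam. Systems \textbf{40} (2020), 1459--1479.

\bibitem{Bellis}
A. Bellis,
\emph{On links between horocyclic and geodesic orbits on geometrically infinite
surfaces}, arXiv:1707.08022.

\bibitem{CGYZ}
I. Choi, I. Gekhtman, W. Yang and T. Zheng,
\emph{Confined subgroups in groups with contracting elements}, arXiv:2405.09070.

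\bibitem{EMT}
D.B.A. Epstein, K.C. Millett and D. Tischler,
\emph{Leaves without holonomy}, J. London Math. Soc. (2) \textbf{16} (1977), 548--552.

\bibitem{Ghys}
\'E. Ghys,
\emph{Dynamique des flots unipotents sur les espaces homog\`enes},
S\'eminaire Bourbaki, Exp. 747, Ast\'erisque \textbf{206} (1992), 93--136.

\bibitem{Hector}
G. Hector,
\emph{Feuilletages en cylindres}, in Geometry and Topology, Lecture Notes in Math.
\textbf{597}, Springer, 1977, 252--270.

\bibitem{Hedlund}
G.A. Hedlund,
\emph{Fuchsian groups and transitive horocycles}, Duke Math. J. \textbf{2} (1936),
530--542.

\bibitem{MMV}
M. Mart\'{\i}nez, S. Matsumoto and A. Verjovsky,
\emph{Horocycle flows for laminations by hyperbolic Riemann surfaces and Hedlund's
theorem}, J. Mod. Dyn. \textbf{10} (2016); arXiv:0711.2307.

\bibitem{Matsumoto}
S. Matsumoto,
\emph{Remarks on the horocycle flows for foliations by hyperbolic surfaces},
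Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1412.8242.

\end{thebibliography}

\end{document}
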